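# The Laplacian with a complex magnetic field in general gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík, Nguyen Duc and Raymond determined the spectrum of the planar Laplacian with constant complex magnetic field $b$ in the Landau gauge, and asked what happens in other gauges. We prove that for $b\notin\mathbb R\cup i\mathbb R$ the spectrum is $\mathbb C$ in every gauge with $|\operatorname{Im}A|\le e^{o(|x|^2)}$ and for every closed realization. The same holds for periodic fields with mean $b$. The growth condition and the condition on $b$ are both sharp. We also determine the point, continuous and residual spectra for all complex linear vector potentials. In the transverse gauge, a purely imaginary field gives the spectrum $\mathbb R+b\mathbb Z$.

## 1. Known and new results

For $A\in C^\infty(\mathbb R^2;\mathbb C^2)$ put $D_j=-i\partial_j$ and
$$\mathcal L_A=(D_1-A_1)^2+(D_2-A_2)^2,\qquad B=\partial_1A_2-\partial_2A_1 .$$
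Let $L_A$ be the maximal operator of $\mathcal L_A$ in $L^2(\mathbb R^2)$. A *realization* of $\mathcal L_A$ is a closed restriction $T$ of $L_A$ whose domain contains $C_c^\infty$. Then $T^*$ is a realization of $\mathcal L_{\bar A}$.

We use the essential spectra $\operatorname{Spec}_{\rm ess,1}\subset\dots\subset\operatorname{Spec}_{\rm ess,5}$ of [1]. The first is the set of $\lambda$ for which $T-\lambda$ is not semi-Fredholm. The third is the set for which it is not Fredholm. For $\pm\operatorname{Re}b>0$, the complex Landau levels are
$$\Lambda_b=\{\pm(2k+1)b:k\in\mathbb N_0\}.$$

### Previous results

Krejčiřík, Nguyen Duc and Raymond [1, Theorem 1.2] treat the single potential $A=b(0,x_1)$ with $b\notin\mathbb R$. They prove that the spectrum and all essential spectra of $L_A$ equal $\mathbb C$. The point spectrum is $\Lambda_b$ if $\operatorname{Re}b\ne0$ and is empty otherwise. The rest of the spectrum is continuous. Since complex gauge transformations are in general unbounded, this does not transfer to other potentials. They ask about other gauges, especially the transverse gauge $A=\frac b2(-x_2,x_1)$.

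Montag and Ozawa [2] show that $\Lambda_b$ consists of eigenvalues in the transverse gauge when $\operatorname{Re}b\neq0$. They explicitly leave open whether there is further spectrum, and their argument excludes $\operatorname{Re}b=0$.

The papers [3, 4] construct realizations with non-empty resolvent set when $\operatorname{Im}A$ is dominated by the rest of the operator. Their hypotheses exclude the Laplacian with a non-real constant field.

### New results

We allow non-constant fields that satisfy the following hypothesis.

**(H)** $B$ and $\nabla B$ are bounded, and $B=b+\Delta W_1$ with $b\in\mathbb C$ and $\nabla W_1$ bounded.

This holds for $B=b$, for $B\in b+C_c^\infty$, and for every smooth doubly periodic $B$ with mean $b$.

**Theorem 1 (general gauges).** *Assume (H) with $b\notin\mathbb R\cup i\mathbb R$, and*
$$\liminf_{R\to\infty}R^{-2}\log\Big(2+\max_{|x|\le R}|\operatorname{Im}A(x)|\Big)=0. \tag{1}$$
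*Then every realization $T$ of $\mathcal L_A$ satisfies $\operatorname{Spec}(T)=\operatorname{Spec}_{\rm ess,3}(T)=\mathbb C$.*

**Theorem 2 (condition (1) is sharp).** *For every $b$ with $\operatorname{Re}b\ne0$ there is a real-analytic $A$ with $B\equiv b$ and $|A(x)|\le Ce^{C|x|^2}$ such that some realization of $\mathcal L_A$ has non-empty resolvent set.*

**Theorem 3 (all linear gauges).** *Let $A(x)=Mx$ with $M\in\mathbb C^{2\times2}$ and $\operatorname{Im}M\neq0$, where the imaginary part is taken entrywise. Put*
$$b=M_{21}-M_{12},\qquad \rho=|\operatorname{Re}b|,\qquad\delta=\operatorname{tr}\operatorname{Im}M,\qquad L=L_A .$$

- **(a)** *If $|\delta|<\rho$, then $\operatorname{Spec}_{\rm p}(L)=\Lambda_b$, with infinite multiplicities, and $\operatorname{Spec}_{\rm c}(L)=\mathbb C\setminus\Lambda_b$.*
- **(b)** *If $\delta\ge\rho$ and $\delta>0$, then every $\lambda\in\mathbb C$ is an eigenvalue of infinite multiplicity, and $L-\lambda$ has dense range. If $\delta>\rho$, then $L-\lambda$ is onto.*
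- **(c)** *If $\delta\le-\rho$ and $\delta<0$, then $\operatorname{Spec}_{\rm r}(L)=\mathbb C$. If $\delta<-\rho$, then $L-\lambda$ has closed range for every $\lambda$.*
- **(d)** *If $\delta=\rho=0$, the spectrum is purely continuous. It equals $\mathbb R+b\mathbb Z$ if $\det\operatorname{Im}M>0$, and $\mathbb C$ otherwise.*

*In cases (a) and (d), all five essential spectra equal the spectrum. If $|\delta|>\rho$, then $\operatorname{Spec}_{\rm ess,1}(L)=\emptyset$.*

The theorem of [1] is contained in the case $\delta=\det\operatorname{Im}M=0$. The transverse gauge has $\delta=0$ and $\det\operatorname{Im}M=(\operatorname{Im}b)^2/4$, so Theorem 3 answers the questions of [1, 2] about it.

**Corollary.**

1. *In the transverse gauge with $b\notin\mathbb R\cup i\mathbb R$, the eigenvalues are exactly $\Lambda_b$, and the rest of $\mathbb C$ is continuous spectrum. For $b\in i\mathbb R\setminus\{0\}$, the spectrum is $\mathbb R+b\mathbb Z$ and is purely continuous.*
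2. *The set $\operatorname{Spec}(L_A)$ is the same for all polynomially bounded potentials of the constant field $b$ if and only if $b\notin\mathbb R\cup i\mathbb R$.*

In item 2, "if" is Theorem 1. For "only if", compare the Landau and transverse gauges when $b\in i\mathbb R\setminus\{0\}$. When $b$ is real, compare a real linear $A$ with $A+ix$.

Theorem 2 does not assert that the realization is the maximal one. We do not know whether (1) can be dropped for $L_A$ itself.

## 2. Preliminaries

Write $z=x_1+ix_2$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $\mathbb D_r=\{|z|<r\}$. Inner products are linear in the first variable.

Rotations and real gauge transformations are unitary. So is the reflection $x_2\mapsto-x_2$, which replaces $b$ by $-b$ and preserves $\delta$ and $\det\operatorname{Im}M$. Unless stated otherwise, we therefore assume $\rho=\operatorname{Re}b\ge0$.

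Let $\Pi_j=D_j-A_j$, $P=\Pi_1+i\Pi_2$ and $Q=\Pi_1-i\Pi_2$. With stars denoting formal adjoints, direct computation gives
$$\mathcal L_A=QP+B=PQ-B, \tag{2}$$
$$[P,P^*]=2(\operatorname{div}\operatorname{Im}A+\operatorname{Re}B),\qquad [Q,Q^*]=2(\operatorname{div}\operatorname{Im}A-\operatorname{Re}B). \tag{3}$$

Assume (H). Put $W=b|z|^2/4+W_1$ and $\beta=2\partial W$. Then
$$\Delta W=B,\qquad \bar\partial\beta=B/2,\qquad\beta=b\bar z/2+O(1).$$
Interior elliptic estimates for $W_1$ show that $\nabla\beta$ is bounded. There is a smooth complex function $\chi$ with $A=(-\partial_2W,\partial_1W)+\nabla\chi$. With $g=e^{i\chi-W}$ we have
$$P(gF)=-2ig\,\bar\partial F,\qquad Q(gF)=-2ig\,(\partial-\beta)F,$$
$$\mathcal L_A(gF)=g\big[-4(\partial-\beta)\bar\partial+B\big]F. \tag{4}$$

The following exact identity takes the place of a WKB construction.

**Lemma 4.** *Let $F$ be holomorphic and $\lambda,z_0\in\mathbb C$. Put*
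$$\vartheta=\tfrac32(\beta-\beta(z_0))-\tfrac\lambda4(\bar z-\bar z_0),\qquad G=(\partial-\beta)F+\vartheta F .$$
*Then $|\vartheta|\le C(1+|z-z_0|)$ with $C$ independent of $z_0$, and*
$$(\mathcal L_A-\lambda)(gG)=\big[(B-\lambda)\vartheta-\partial B\big]\,gF .$$

*Proof.* The bound follows from $\beta=b\bar z/2+O(1)$. We have $4\bar\partial G=(B-\lambda)F$. By (4), the left side equals
$$g\big[-(\partial B)F-(B-\lambda)(\partial-\beta)F+(B-\lambda)G\big].\qquad\square$$

If $T-\lambda$ has closed range and finite-dimensional kernel, there are $C$ and $r$ such that
$$\|u\|\le C\|(T-\lambda)u\|+C\|u\|_{L^2(\mathbb D_r)},\qquad u\in\operatorname{Dom}T. \tag{5}$$
Indeed, $\|u\|\le C\|(T-\lambda)u\|+\|Eu\|$, where $E$ is the orthogonal projection onto the kernel, and $\|E\,1_{|x|>r}\|\le\frac12$ for large $r$.

For holomorphic $F$, Cauchy's estimates give
$$\|g(\partial-\beta)F\|_{L^2(\mathbb D_r)}\le C_r\|gF\|_{L^2(\mathbb D_{r+1})}. \tag{6}$$

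## 3. Proof of Theorem 1

Let $\rho>0$, and suppose that $T-\lambda$ is Fredholm for some $\lambda$. We show that $\operatorname{Im}b=0$. Estimate (5) holds on $C_c^\infty$ for both $(A,\lambda)$ and $(\bar A,\bar\lambda)$.

### Step 1. A zero mode of $P$ that is small near a large circle

Put $\varphi=\operatorname{Im}\chi$. For $\bar A$, the role of $g$ is played by $g_*=e^{i\bar\chi-\bar W}$. We have
$$|g|=e^{-\varphi-\operatorname{Re}W},\qquad |g_*|=e^{\varphi-\operatorname{Re}W},\qquad \operatorname{Re}W=\tfrac\rho4|z|^2+O(1+|z|).$$
Let $N=R+\max_{|z|\le R}|\nabla\varphi|$. By (1), $\log N=o(R^2)$ along some sequence $R\to\infty$. All limits in $R$ are taken along this sequence or its subsequences. Put
$$\varepsilon=N^{-3},\qquad \Omega=\mathbb D_{R-\varepsilon},\qquad \Gamma=\Omega\setminus\mathbb D_{R-2\varepsilon}.$$

Choose $f$ holomorphic in $\mathbb D_R$ such that $\operatorname{Re}f$ is the harmonic extension of $\varphi|_{\partial\mathbb D_R}$. Since $\varphi$ is $N$-Lipschitz, the Poisson formula gives
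$$|\operatorname{Re}f-\varphi|\le CN\sqrt{R(R-|z|)}.$$
The right side is $O(1)$ on $\Gamma$. The oscillation of $\operatorname{Re}f$ is at most $2N^2$, so $|f^{(j)}|\le C_jN^{2+3j}$ on $\Omega$ for $j\ge1$.

By the Cauchy–Schwarz inequality,
$$\|ge^f\|_{L^2(\Omega)}\,\|g_*e^{-f}\|_{L^2(\Omega)}\ge\int_{\mathbb D_1}e^{-2\operatorname{Re}W}=:c^2>0 .$$
Along a subsequence, one of the two factors is at least $c$. The situation is symmetric under $(A,\lambda,f)\leftrightarrow(\bar A,\bar\lambda,-f)$, so we may assume it is the first. Writing $\|F\|_R=\|gF\|_{L^2(\Omega)}$, we obtain
$$\|e^f\|_R\ge c,\qquad |ge^f|\le e^{-\rho R^2/4+O(R)}\quad\text{on }\Gamma. \tag{7}$$

### Step 2. Localization

For $k\in\mathbb R^2$ let
$$\Psi(k)=\log\int_\Omega e^{2k\cdot x}|ge^f|^2\,dx .$$
This function is convex, and $|\partial_j\Psi|\le2R$. Hence $\partial_j^2\Psi\geq 0$ has integral at most $4R$ on each line parallel to the coordinate vector $e_j$. By the Hardy–Littlewood inequality, its centred maximal function on that line exceeds $\tau$ only on a set of length at most $12R/\tau$.

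Take $S=\rho R/32$ and $\tau=768/\rho$, so that this length is at most $S/2$. By Fubini's theorem, there is $k\in[-S,S]^2$ at which the maximal functions in both directions are at most $\tau$. At this point,
$$\Psi(k+te_j)-\Psi(k)-t\,\partial_j\Psi(k)\le2\tau t^2\qquad(t\in\mathbb R,\ j=1,2). \tag{8}$$

Let $F_R$ be the function $e^{(k_1-ik_2)z+f}$, normalized so that $\|F_R\|_R=1$. Let $Z=Z_1+iZ_2$ be the mean of $z$ under the probability density $|gF_R|^2$ on $\Omega$. Then (8) says that
$$\int_\Omega e^{2t(x_j-Z_j)}|gF_R|^2\le e^{2\tau t^2}.$$
This sub-Gaussian bound implies, with $C_0\ge1$ independent of $R$,
$$\|(z-Z)^nF_R\|_R\le(C_0\sqrt n)^n\qquad(n\ge1). \tag{9}$$
Since $|k\cdot x|\le\rho R^2/20$ on $\Omega$, (7) gives, for large $R$,
$$|gF_R|\le e^{-\rho R^2/8}\quad\text{on }\Gamma. \tag{10}$$

### Step 3. Estimates for the Weyl algebra

Let $\mathcal W$ be the complex algebra generated by $X,Y$ with the relation $YX-XY=1$. The monomials $Y^jX^l$ form a basis. For each $R$, let $\mathcal W$ act on holomorphic functions by
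$$X=z-Z,\qquad Y=\partial-\beta(Z).$$

Fix $p\in\mathcal W$ and $\xi\in\mathbb C$. Put $F=pF_R$, and let $G$ be as in Lemma 4 with $z_0=Z+\xi$. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, $\zeta=1$ on $\mathbb D_{R-2\varepsilon}$, and derivatives of order $j$ bounded by $C_jN^{3j}$. We apply (5) to $u=\zeta gG$.

The quotient $F/F_R$ is a fixed polynomial in $z$, $Z$, $\beta(Z)$, $k$ and derivatives of $f$. Hence $|G|+|\nabla G|\le N^{O(1)}|F_R|$ on $\Omega$. By (4) and (10), the cut-off errors $(1-\zeta)gG$ and $[\mathcal L_A,\zeta]gG$ have $L^2(\Omega)$ norms at most
$$N^{O(1)}e^{-\rho R^2/8}=o(1).$$
Lemma 4, (5) and (6) now give
$$\|(\partial-\beta)F\|_R\le C\big(\|(X-\xi)F\|_R+\|F\|_R\big)+o(1).$$
Since $\beta-\beta(Z)=\frac b2\overline{(z-Z)}+O(1)$, it follows that
$$\big\|YF-\tfrac b2\overline{(z-Z)}\,F\big\|_R\le C\big(\|(X-\xi)F\|_R+\|F\|_R\big)+o(1). \tag{11}$$
The term $o(1)$ depends on $p$ and $\xi$. The constant $C$ is independent of $p$, $\xi$ and $R$.

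Put $a_{j,l}=\limsup_R\|Y^jX^lF_R\|_R$. Using (11) with $\xi=0$, together with $XY^j=Y^jX-jY^{j-1}$, we get a constant $C_1\geq1$ such that
$$a_{j+1,l}\le C_1\big(a_{j,l+1}+j\,a_{j-1,l}+a_{j,l}\big).$$
Fix $n\ge1$. Induction on $j$, starting from (9), gives $a_{j,l}\le(3C_1)^j(C_0\sqrt n)^{j+l}$ whenever $j+l\le n$. In particular,
$$a_{j,l}\le(C\sqrt n)^n\qquad\text{for }n=j+l\ge1. \tag{12}$$

By a diagonal argument, we may assume that $\langle pF_R,qF_R\rangle_R$ converges for all $p,q\in\mathcal W$. The limit is a positive semidefinite form on $\mathcal W$. Let $\mathcal H$ be the associated Hilbert space, and let $[p]$ denote the class of $p$. Then $\|[1]\|=1$ and $\|[Y^jX^l]\|\le a_{j,l}$.

Take the inner product of the function on the left of (11) with $F$, and pass to the limit. For all $p\in\mathcal W$ and $\xi\in\mathbb C$ we obtain
$$\Big|\langle[Yp],[p]\rangle-\tfrac b2\langle[p],[Xp]\rangle\Big|\le C\big(\|[Xp]-\xi[p]\|+\|[p]\|\big)\|[p]\|. \tag{13}$$

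### Step 4. Inequalities (12) and (13) force $b$ to be real

By (12), the series
$$v(s,t)=\sum_{j,l\ge0}\frac{s^jt^l}{j!\,l!}\,[Y^jX^l]$$
defines an entire function $\mathbb C^2\to\mathcal H$ with $\|v(s,t)\|\le Ce^{C(|s|^2+|t|^2)}$. If $p_n\in\mathcal W$ are the partial sums over $j+l\le n$, then
$$[p_n]\to v,\qquad [Yp_n]\to\partial_sv,\qquad [Xp_n]\to\partial_tv-sv .$$

The function $\Phi=\log\|v\|^2$ is plurisubharmonic, and $\Phi(0)=0$. In particular, $\Phi\in W^{1,1}_{\rm loc}$ and $\partial_t\partial_{\bar t}\Phi$ is a positive measure. Off the closed null set $\{v=0\}$, the function $\Phi$ is smooth and
$$\sigma^2:=\partial_t\partial_{\bar t}\Phi=\min_{\xi\in\mathbb C}\frac{\|\partial_tv-\xi v\|^2}{\|v\|^2}.$$
Let $V=\partial_s-\frac b2\partial_{\bar t}$ and $\mathcal E=V\Phi+\frac b2\bar s$. Apply (13) to $p_n$, let $n\to\infty$, divide by $\|v\|^2$, and minimize over $\xi$. This gives
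$$|\mathcal E|\le C(1+\sigma)\quad\text{almost everywhere}. \tag{14}$$

Let $\mathbb B_\ell\subset\mathbb C^2$ be the ball of radius $\ell\ge1$ about $0$. On it, $\Phi\le C\ell^2$, and $\int_{\mathbb B_\ell}\Phi\ge0$ by the sub-mean-value property. Hence $\int_{\mathbb B_\ell}|\Phi|\le C\ell^6$. Testing the measure $\partial_t\partial_{\bar t}\Phi$ against a cut-off function gives
$$\int_{\mathbb B_\ell}\sigma^2\le C\ell^{-2}\int_{\mathbb B_{2\ell}}|\Phi|\le C\ell^4 .$$
By (14) and the Cauchy–Schwarz inequality, $\int_{\mathbb B_\ell}|\mathcal E|\le C\ell^4$.

The conjugate vector field is $\bar V=\partial_{\bar s}-\frac{\bar b}2\partial_t$. The operator $\bar VV$ has real coefficients in real coordinates, and $\Phi$ is real. Therefore, in the sense of distributions,
$$\operatorname{Im}(\bar V\mathcal E)=\operatorname{Im}\big(\bar VV\Phi+\tfrac b2\big)=\tfrac12\operatorname{Im}b .$$
Test this against $\ell^{-4}\eta(\cdot/\ell)$, where $\eta\in C_c^\infty(\mathbb B_1)$ is real with integral $1$. We get
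$$|\operatorname{Im}b|\le C\ell^{-5}\int_{\mathbb B_\ell}|\mathcal E|\le C/\ell .$$
Letting $\ell\to\infty$ gives $\operatorname{Im}b=0$. This proves Theorem 1. $\square$

## 4. Proof of Theorem 2

We gain decay by integrating by parts against a holomorphic phase, an idea familiar from Bukhgeim's work [5].

The Weierstrass sigma function of the lattice $\mathbb Z[i]$ satisfies
$$|\sigma(z)|\asymp\operatorname{dist}(z,\mathbb Z[i])\,e^{\pi|z|^2/2}$$
(see [6, Chapter 1]). Put $m(z)=\sigma(\kappa z)$, with $\kappa$ so large that $K=\pi\kappa^2/2>3\rho$. Let $d(z)$ be the distance from $z$ to the zeros of $m$. Then
$$|m|\asymp d\,e^{K|z|^2},\qquad|m'|\le C(1+|z|)e^{K|z|^2}.$$
The second bound is Cauchy's estimate on discs of radius $(1+|z|)^{-1}$.

Let $f$ be an entire primitive of $m$. Put $W=b|z|^2/4$ and
$$A=\tfrac b2(-x_2,x_1)-i\nabla f .$$
Then $B\equiv b$, $\operatorname{div}\operatorname{Im}A=0$ and $|A|\le Ce^{K|x|^2}$. We claim that
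$$\|u\|\le C\|(\mathcal L_A-b)u\|\qquad(u\in C_c^\infty). \tag{15}$$

Write $u=e^{-W}U$, $J=\bar\partial U$ and $H=(\mathcal L_A-b)u=QPu$. By (3),
$$\|H\|^2\ge2\rho\|Pu\|^2=8\rho\|e^{-W}J\|^2 .$$
Here $g=e^{f-W}$, so (4) gives $mJ=\partial J-\beta J+\frac14e^WH$.

Put $\omega=e^{2K|z|^2/3}$ and $q=\bar m/(|m|^2+\omega^2)$. Writing $J=(1-qm)J+q\,mJ$, we find
$$J=\partial(qJ)+J_0,\qquad J_0=(1-qm-\partial q-\beta q)J+\tfrac14qe^WH .$$
The coefficients satisfy
$$|q|\le\omega^{-1},\qquad |\partial q|\le\frac{|m'|}{\omega^2}+\frac{C|z|}{\omega}\le C(1+|z|)e^{-K|z|^2/3},$$
$$0\le1-qm\le(\omega/|m|)^{1/4}\le Cd^{-1/4}e^{-K|z|^2/12}.$$
Now $K/12>\rho/4$, and $1/d$ is periodic and locally integrable. Hence
$$e^Wq\in L^4\cap L^\infty,\qquad e^W(1-qm-\partial q-\beta q)\in L^4.$$
Hölder's inequality gives $\|qJ\|_2+\|J_0\|_{4/3}\le C\|H\|$.

Since $U$ has compact support, $U=\mathcal CJ$, where $\mathcal C$ is convolution with $1/(\pi z)$. The operator $\mathcal C\partial$ is an isometry of $L^2$. By the Hardy–Littlewood–Sobolev inequality, $\mathcal C:L^{4/3}\to L^4$ is bounded. As $e^{-W}\in L^4\cap L^\infty$, estimate (15) follows.

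Up to a real gauge transformation, $\bar A$ has the same form with $(b,f)$ replaced by $(\bar b,-f)$. So $\mathcal L_{\bar A}-\bar b$ is also bounded below on $C_c^\infty$. Its adjoint $L_A-b$ is therefore onto and has a bounded right inverse $R_0$.

We conclude by Vishik's extension argument [7]. Let $S$ be the closure of $(\mathcal L_A-b)|_{C_c^\infty}$. By (15), it is bounded below and has closed range. Let $E$ be the orthogonal projection onto this range. Then
$$R_1=S^{-1}E+R_0(1-E)$$
is a bounded right inverse of $L_A-b$, and $R_1S=1$ on $\operatorname{Dom}S$. The restriction $T$ of $L_A$ to $\operatorname{Ran}R_1$ is therefore a realization, with $(T-b)^{-1}=R_1$. $\square$

## 5. Proof of Theorem 3

The Schwartz space $\mathcal S$ is a core of $L$, by the following argument of Hörmander [8]. Take $j\in C_c^\infty(\mathbb R^4)$ equal to $1$ near $0$, and let $J_\varepsilon$ be the Weyl quantization of $j(\varepsilon x,\varepsilon\xi)$. Then $J_\varepsilon$ maps $L^2$ into $\mathcal S$ and tends strongly to $1$. The Weyl symbol $l$ of $L$ is a quadratic form, so $[L,J_\varepsilon]$ has symbol $-i\{l,j\}(\varepsilon x,\varepsilon\xi)$. This commutator is uniformly bounded and tends strongly to $0$.

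Consequently $L^*=L_{\bar A}$. The parameters of $L^*$ are $(\bar b,-\delta)$, so (c) follows from (b) by duality.

### 5.1. Gaussians, and case (a)

Part (i) of the next lemma adapts the completeness argument of [1]. No sign condition on $\operatorname{Re}b$ is needed.

**Lemma 5.** *Suppose $\delta+\operatorname{Re}b>0$, and let $\Sigma=\{(2k+1)b:k\in\mathbb N_0\}$.*

*(i) There is a dense subspace $\mathcal G\subset\mathcal S$, invariant under $P$ and $Q$, on which $L-\lambda$ is bijective for every $\lambda\notin\Sigma$. If $b\ne0$, each point of $\Sigma$ is an eigenvalue of infinite multiplicity.*

*(ii) There is no $\lambda$ for which $L-\lambda$ has both closed range and finite-dimensional kernel.*

*Proof.* Take $W_1=0$ and $\chi$ a quadratic form. The form $\operatorname{Im}\chi-\delta|z|^2/4$ is harmonic. So, for a suitable $c\in\mathbb C$, the function $g_0=ge^{cz^2}$ satisfies
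$$Pg_0=0,\qquad |g_0|=e^{-(\delta+\operatorname{Re}b)|z|^2/4}.$$

(i) Let $\mathcal G$ consist of the polynomial multiples of $g_0$. It is dense in $\mathcal S$, because the Hermite functions span a dense subspace. From (2) we get
$$LQ=Q(L+2b),\qquad\prod_{j=0}^{k-1}\big(L-(2j+1)b\big)=Q^kP^k. \tag{16}$$
The operator $P$ acts on the polynomial factor as $-2i\bar\partial$. Thus each element of $\mathcal G$ is annihilated by a polynomial in $L$ whose roots lie in $\Sigma$. This proves bijectivity for $\lambda\notin\Sigma$.

For $b\ne0$, the functions $Q^k(z^jg_0)$, $j\ge0$, are eigenfunctions with eigenvalue $(2k+1)b$. They are linearly independent, because $P^kQ^k=k!(2b)^k$ on $\ker P$.

(ii) Suppose there is such a $\lambda$, so that (5) holds. Let $u$ be $e^{az}g_0$ normalized in $L^2$, where $a\in\mathbb C$. Then $|u|^2$ is a Gaussian of fixed variance, and its centre $z_0$ can be prescribed by the choice of $a$.

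Write $u=gF$ and apply (5) to $gG=\frac i2Qu+\vartheta u\in\mathcal S$. Lemma 4 and (6) give $\|Qu\|\le C$, uniformly in $z_0$. Since $Pu=0$, the norms $\|\Pi_ju\|$ are bounded too. But
$$\operatorname{Im}\langle\Pi_ju,u\rangle=-\operatorname{Im}A_j(z_0),$$
and $\operatorname{Im}A$ is unbounded. This is a contradiction. $\square$

If $|\delta|<\rho$, the lemma applies to both $L$ and $L^*$. By (i), the points of $\Lambda_b$ are eigenvalues of infinite multiplicity, and $L-\lambda$ is injective with dense range for $\lambda\notin\Lambda_b$. By (ii), $L-\lambda$ is never semi-Fredholm. This proves all assertions in case (a).

### 5.2. The case $\delta>\rho$

We show that $L^*-\bar\lambda$ is bounded below for every $\lambda$. Then $L-\lambda$ is onto, and its kernel is infinite-dimensional by Lemma 5(ii).

By (3), for $v\in\mathcal S$,
$$\|P^*v\|^2=\|Pv\|^2+2(\delta+\rho)\|v\|^2,\qquad\|Q^*v\|^2=\|Qv\|^2+2(\delta-\rho)\|v\|^2 .$$
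Also $L^*=P^*Q^*+\bar b=Q^*P^*-\bar b$. This settles the case $b=\lambda=0$, which we now exclude. It also shows that $\|L^*v\|+\|v\|$ controls the norms of $P^*v$, $Q^*v$, $Pv$ and $Qv$. Hence
$$\|(D-\operatorname{Re}A)v\|+\|(\operatorname{Im}A)v\|\le C(\|L^*v\|+\|v\|). \tag{17}$$

Lemma 5(i) applies both before and after the reflection $b\mapsto-b$. Since $\lambda\notin\Sigma\cap(-\Sigma)$, the space $(L-\lambda)\mathcal S$ is dense in $L^2$.

Suppose that $(L^*-\bar\lambda)v_n\to0$ for some unit vectors $v_n\in\mathcal S$. If $\operatorname{Im}M$ is invertible, then (17) and Rellich's theorem give a convergent subsequence. Its limit is a unit vector orthogonal to $(L-\lambda)\mathcal S$, which is impossible.

If $\operatorname{Im}M$ has rank one, a rotation and a real gauge transformation make $A$ depend only on $x_1$, with $\operatorname{Re}A=(0,\rho x_1)$. Let $L(\xi)$, $P(\xi)$, $Q(\xi)$ be the operators on the line obtained by replacing $D_2$ with $\xi\in\mathbb R$. Taking the Fourier transform of $v_n$ in $x_2$, we find $\xi_n\in\mathbb R$ and unit vectors $f_n\in\mathcal S(\mathbb R)$ with $(L(\xi_n)^*-\bar\lambda)f_n\to0$.

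The commutation relations are unchanged, so (17) holds on the line, uniformly in $\xi$. Thus $f_n'$, $x_1f_n$ and $(\xi_n-\rho x_1)f_n$ are bounded in $L^2$, and so $\xi_n$ is bounded. Along a subsequence, $\xi_n\to\xi$ and $f_n$ converges to a unit vector orthogonal to $(L(\xi)-\lambda)\mathcal S(\mathbb R)$.

This space is dense, by the proof of Lemma 5(i). Indeed, $P(\xi)$ and $Q(\xi)$ annihilate Gaussians of modulus $e^{-(\delta\pm\rho)x_1^2/2\pm\xi x_1}$, respectively. On polynomial multiples of its Gaussian, each acts as $D_1$ on the polynomial factor. So (16), or its version with $(P,Q,b)$ replaced by $(Q,P,-b)$, applies. We again have a contradiction.

### 5.3. The critical case $\delta=\rho\geq0$

The real vector field
$$(\operatorname{Re}A_1+\operatorname{Im}A_2,\ \operatorname{Re}A_2-\operatorname{Im}A_1)$$
has curl $\rho-\delta=0$. Subtracting it from $A$ is a real gauge transformation, after which $A_1=iA_2$. Then, for some $c\in\mathbb C$ with $(b,c)\ne(0,0)$,
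$$A_2=\operatorname{Im}A_1+i\operatorname{Im}A_2=\tfrac12(bz+c\bar z),\qquad \mathsf d:=|b|^2-|c|^2=4\det\operatorname{Im}M .$$
Take the Fourier transform in both variables and put $w=\xi_1-i\xi_2$. Multiplication by $z$ and by $\bar z$ become $2i\partial_w$ and $2i\partial_{\bar w}$. With $V=b\partial_w+c\partial_{\bar w}$, we obtain
$$Q=w,\qquad P=\bar w+2V,\qquad L=2wV+|w|^2+b. \tag{18}$$

**Dense range when $\rho>0$.** By Lemma 5(i), only $\lambda=(2k+1)b$ needs attention. For such $\lambda$, (16) gives $(L-\lambda)Q^{k+1}=Q^{k+1}(L+b)$, and $L+b$ is bijective on $\mathcal G$. So the range of $L-\lambda$ contains $Q^{k+1}\mathcal G$. This space is dense in $L^2$, because $\mathcal G$ is dense in $\mathcal S$ and $Q=w$.

It remains to construct the eigenfunctions when $\rho>0$, and to prove (d) when $\rho=0$. In the latter case it suffices to compute the spectrum and exclude eigenvalues. Indeed, $L^*$ is of the same type. So at each point of the spectrum, $L-\lambda$ will be injective with dense, non-closed range, and hence not semi-Fredholm.

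**Subcase $\mathsf d\ne0$.** Put $\zeta=b\bar w-cw$. Then $V\zeta=0$, $V\bar\zeta=\mathsf d$ and $\bar b\zeta+c\bar\zeta=\mathsf d\,\bar w$. Hence
$$\gamma=\frac{\bar b|\zeta|^2+i\operatorname{Im}(c\bar\zeta^2)}{2\mathsf d^2}\quad\text{satisfies}\quad2V\gamma=\bar w,\qquad\operatorname{Re}\gamma=\frac{\rho|\zeta|^2}{2\mathsf d^2}.$$
Thus $e^\gamma Le^{-\gamma}=2wV+b=:L_0$. In polar coordinates $w=re^{i\theta}$, put $m=b-ce^{2i\theta}$, which never vanishes. Then
$$(L_0-\lambda)\big(r^{s-1}f(\theta)\big)=r^{s-1}m\,(-if'+h_sf),\qquad h_s=\frac{(s-1)(b+ce^{2i\theta})+b-\lambda}{m}.$$
The equation $-if'+h_sf=0$ has a non-zero periodic solution exactly when the mean $\langle h_s\rangle$ over the circle is an integer. Otherwise $-i\partial_\theta+h_s$ is invertible on the circle. Expanding $1/m$ in a geometric series gives
$$\langle h_s\rangle=s-\lambda/b\quad(\mathsf d>0),\qquad\langle h_s\rangle=1-s\quad(\mathsf d<0). \tag{19}$$

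Suppose $\rho>0$. Then $\operatorname{Re}\gamma$ is positive definite. For each $\lambda$ there are infinitely many $s$ with $\operatorname{Re}s\ge3$ and $\langle h_s\rangle\in\mathbb Z$. The corresponding functions $e^{-\gamma}r^{s-1}f_s(\theta)$ are linearly independent eigenfunctions in $C^1\cap L^2$.

Suppose $\rho=0$. Then multiplication by $e^\gamma$ is unitary. The maximal domain of $L_0$ does not change when the origin is removed. Indeed, the commutator of $L_0$ with a cut-off at scale $\varepsilon$ is a uniformly bounded function supported in $|w|\le\varepsilon$.

The Mellin transform therefore identifies $L_0-\lambda$ with the direct integral over $t\in\mathbb R$ of
$$K_t=m(-i\partial_\theta+h_{it}),\qquad\operatorname{Dom}K_t=H^1(S^1).$$
We have $\operatorname{Im}h_{it}=t\,\mathsf d/|m|^2+O(1)$. Taking the imaginary part of $\langle m^{-1}K_tf,f\rangle$ gives $\|K_t^{-1}\|=O(1/|t|)$ for large $|t|$. Also $\|K_t-K_{t'}\|\le C|t-t'|$.

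It follows that $\lambda\in\operatorname{Spec}(L)$ exactly when some $K_t$ is not invertible. By (19), this happens for at most one real $t$, so there are no eigenvalues. If $\mathsf d>0$, it happens exactly when $\lambda\in b(i\mathbb R+\mathbb Z)=\mathbb R+b\mathbb Z$. If $\mathsf d<0$, it happens at $t=0$ for every $\lambda$.

**Subcase $\mathsf d=0$.** A rotation makes $c=b\neq0$, so that $V=b\,\partial_{\xi_1}$. On each line $\xi_2=\text{const}\ne0$, the solutions of $Lu=\lambda u$ are the multiples of
$$u_\lambda=w^{\nu}e^{-\bar w^2/(4b)},\qquad\nu=\frac{\lambda-b}{2b}.$$

If $\rho>0$, then $u_\lambda$ has Gaussian decay in $\xi_1$. So $\psi(\xi_2)u_\lambda$ is an eigenfunction for every non-zero $\psi\in C_c^\infty(0,\infty)$.

If $\rho=0$, we are in the purely imaginary Landau gauge of [1]. We include a short variant of their argument. Let $b=i\mu$, with $\mu>0$ after a reflection. Then
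$$|u_\lambda|\asymp|w|^{\operatorname{Re}\nu}e^{-\xi_1\xi_2/(2\mu)}.$$
This is not square integrable in $\xi_1$ for any $\xi_2\neq0$, so there are no eigenvalues.

Let $\operatorname{Im}\lambda\ge0$, so that $\operatorname{Re}\nu\ge-\frac12$. Take a smooth $\psi$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$, and put
$$v_\varepsilon=\varepsilon^{-1/2}\,1_{[\varepsilon,2\varepsilon]}(\xi_2)\,\psi(\xi_1)\,u_\lambda\in\operatorname{Dom}L .$$
As $\varepsilon\to0$, the norm $\|(L-\lambda)v_\varepsilon\|$ stays bounded, while
$$\|v_\varepsilon\|^2\ge C^{-1}\int_2^{1/\varepsilon}\frac{d\xi_1}{\xi_1}\to\infty .$$
Hence $\lambda\in\operatorname{Spec}(L)$. Finally, since $\operatorname{Re}b=0$, a real gauge transformation makes $A$ purely imaginary, and then $L$ commutes with complex conjugation. So the spectrum is symmetric about the real axis, and $\operatorname{Spec}(L)=\mathbb C$.

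This completes the proof of Theorem 3. $\square$
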